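# Shadowing for diffeomorphisms with a heterodimensional cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite $r\ge1$ and every $d\ge5$ we construct a $C^r$ diffeomorphism of the $d$-sphere that has a heterodimensional cycle and nevertheless has the shadowing property, with a Hölder estimate. The cycle lies in an isolated transitive chain class. Thus unstable dimension variability is not by itself an obstruction to shadowing. We also obtain cycles of any coindex, and examples among nonsingular flows.

## 1. Introduction

A heterodimensional cycle is one of the basic ways in which hyperbolicity fails, and it is the usual explanation for the breakdown of shadowing in higher dimensions. The explanation is a dimension count. Suppose that $p$ has one unstable direction and $q$ has two. A pseudo orbit can come from $p$, rest near $q$, and leave through any point of the surface $W^u(q)$. An orbit that follows it has to lie on the curve $W^u(p)$, and a curve is expected to miss most of these exits. In this article we show that this count can be defeated for all pseudo orbits at once.

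Let $f$ be a diffeomorphism of a closed Riemannian manifold. A finite or infinite sequence $(\xi_n)$ is a *$\delta$-pseudo orbit* if $d(f(\xi_n),\xi_{n+1})\le\delta$ for all $n$. It is *$\varepsilon$-shadowed* by the orbit of $\zeta$ if $d(f^n(\zeta),\xi_n)\le\varepsilon$ for all $n$. The map $f$ has the *shadowing property* if for every $\varepsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits are $\varepsilon$-shadowed. The property is *Hölder* if one can take $\varepsilon=C\delta^\theta$ for some $C,\theta>0$.

For a hyperbolic fixed point $p$ put $u(p)=\dim W^u(p)$. Two such points form a *heterodimensional cycle* if $u(p)\ne u(q)$ and both $W^u(p)\cap W^s(q)$ and $W^u(q)\cap W^s(p)$ are nonempty. The number $|u(p)-u(q)|$ is the *coindex* of the cycle. The presence of saddles with different unstable dimensions in one transitive set is called *unstable dimension variability*.

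Dawson, Grebogi, Sauer and Yorke [3] proposed this variability as an obstruction to shadowing, and it is commonly treated as one in the numerical literature; see for instance [4]. The rigorous results in this direction carry additional hypotheses. Yuan and Yorke [12] consider attractors with a dominating expanding direction. Bonatti, Díaz and Turcat [2] assume partial hyperbolicity. Abdenur and Díaz [1] treat $C^1$ generic diffeomorphisms. These results leave open whether the variability alone rules out shadowing. We prove that it does not.

**Theorem A.** *For every integer $r\ge1$ and every $d\ge5$ there is a $C^r$ diffeomorphism $f$ of $S^d$ with the Hölder shadowing property that has a heterodimensional cycle between fixed points $p,q$ with $u(p)=1$ and $u(q)=2$.*

The estimate cannot be made Lipschitz, since Lipschitz shadowing implies structural stability [9]. For $r\ge2$, an exponent $\theta>1/2$ is excluded for the same reason [11].

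Shadowing is known to be compatible with some nontransverse intersections. Petrov [7] gave an Axiom A example in dimension three without $C^0$ transversality, and Pilyugin and Tikhomirov [8] used spiralling invariant manifolds to obtain shadowing for flows. Koropecki and Pujals [5] obtained it from increasingly crooked horseshoes. We borrow from these works the idea of compensating for a degeneracy by oscillation.

The new difficulty is that the nontransverse connection is recurrent. A pseudo orbit may go around the cycle arbitrarily often, so infinitely many unstable curves must meet the codimension two manifold $W^s(q)$ exactly. We arrange this by placing all of them in one $C^r$ submanifold. Pseudo orbits that arrive from outside this submanifold are handled by a sequence of small corrections of the initial point.

Recall that a *chain class* is a maximal set of points that can be joined to one another, in both directions, by $\delta$-pseudo orbits for every $\delta>0$. The next result shows that the example has unstable dimension variability in the sense above.

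**Theorem B.** *The diffeomorphism of Theorem A can be chosen so that its chain recurrent set consists of one source, two sinks and a locally maximal chain class $\mathcal C$ containing $p$ and $q$. The restriction $f|_{\mathcal C}$ is topologically transitive and has the shadowing property.*

Products and suspensions give further examples. For flows, shadowing means the pseudo orbit tracing property of [10], which allows a reparametrization of time.

**Theorem C.** *Let $r\ge1$ be an integer. For every $k\ge1$, some $C^r$ diffeomorphism of $(S^5)^k$ has the Hölder shadowing property and a heterodimensional cycle of coindex $k$. For every $d\ge6$, some nonsingular $C^r$ vector field on a closed $d$-manifold has the shadowing property and a cycle between hyperbolic periodic orbits of different unstable dimensions.*

The contraction rates in our construction depend on $r$, so it gives no $C^\infty$ example. We do not treat dimensions three and four, and the class $\mathcal C$ is not an attractor. The example is necessarily not Kupka–Smale, so it does not conflict with the generic results of [1].

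Sections 2, 3 and 4 contain the proofs of the three theorems, in this order.

## 2. The Proof of Theorem A

We use the maximum norm, and write $x^{(1)},x^{(2)}$ for the components of $x\in\mathbb R^2$. The letter $C$ denotes constants that depend only on data fixed earlier in the construction. Put
$$P=4r+4,\qquad \Lambda=2^{40P},\qquad \varphi(s)=\frac{2s}{\sqrt{1+3s^2}},\qquad L(t,s)=(\Lambda t,\varphi(s)).$$
The map $\varphi$ has a repelling fixed point $0$ and attracting fixed points $\pm1$. On $[-2,2]$ we have $1/24\le\varphi'\le2$ and $s\varphi'(s)/\varphi(s)=1/(1+3s^2)\le1$. Hence, for $s,\tilde s\in[-2,2]$ and $0\le\eta\le1/2$,
$$|\tilde s-s|\le\eta|s|\ \Longrightarrow\ |\varphi^k(\tilde s)-\varphi^k(s)|\le2\eta\quad\text{for all }k\ge0.\tag{1}$$

**Lemma 2.1.** *For small $\delta$, every finite $\delta$-pseudo orbit of $L$ in $\mathbb R\times[-2,2]$ is $C\delta$-shadowed.*

*Proof.* In the first coordinate take the backward orbit of the last point. In the second take the orbit through the first point with $|s|\ge1/10$, or through the last point if there is none. Before that time we use that $\varphi^{-1}$ is a contraction on $[-1/4,1/4]$. After it we use that $\varphi$ uniformly contracts the coordinate $\log|s|$ on $\{1/10\le|s|\le2\}$. ∎

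We first define the oscillation that will bring unstable curves to $q$. For $j\ge1$ put
$$c_j=3+\frac1{2j},\qquad w_j=\frac1{100j^2},\qquad h_j=\frac1{5j^P},\qquad a_j=\frac{h_j}{100j}.$$
Let $m_1=0$ and $m_{2k}=m_{2k+1}=\lfloor\frac P2\log_\Lambda(2k)\rfloor$, and put
$$T_j=10\Lambda^{-m_j},\qquad \alpha_j=(-1)^{j+1}T_j/w_j.$$
For negative indices set $c_{-j}=6-c_j$, $h_{-j}=-h_j$ and $\alpha_{-j}=-\alpha_j$, and extend $w_j,a_j,m_j,T_j$ evenly. Then $a_j$ is a constant multiple of $|h_j|^{1+1/P}$, and
$$10|h_j|^{1/2}\le10|j|^{-P/2}\le T_j\le C|j|^{-P/2}.\tag{2}$$
Let $I_j=[c_j-w_j,c_j+w_j]$. The doubled intervals $[c_j-2w_j,c_j+2w_j]$ are disjoint, with gaps of length comparable to $j^{-2}$.

Choose a smooth odd nondecreasing function $\vartheta$ that is the identity on $[-1,1]$ and equals $3/2$ on $[2,\infty)$. Define
$$\gamma(t,s)=\big(g(t),\,h(t)+a(t)s\big)$$
as follows. On the $j$-th doubled interval let $g=\alpha_jw_j\vartheta((t-c_j)/w_j)$, $h=h_j$ and $a=a_j$. Across each gap interpolate monotonically between the constant end values, using a rescaled copy of one fixed cutoff function. Beyond the two outermost doubled intervals keep the functions constant, so that $g=15$ there. Finally put $\gamma(3,s)=0$.

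Near $I_j$ the derivatives of $g,h,a$ of order at most $r$ are $O(|j|^{2r-P/2})=O(j^{-2})$. Hence $\gamma$ is $C^r$. It has the following properties for $|s|\le2$.

- **(G1)** If $t\in I_j$, then $\gamma$ agrees with the affine map $\gamma_j(z)=(0,h_j)+H_j(z-(c_j,0))$, where $H_j=\operatorname{diag}(\alpha_j,a_j)$.
- **(G2)** If $t\in[2,4]$ lies in no $I_j$, then $|g(t)|\ge C^{-1}|t-3|^{P/2}$. Moreover, either $g(t)\le0$ or $g(t)\in\Lambda^{-m}[10,15]$ for some integer $m\ge0$.
- **(G3)** $|g(t)|\le\min\{15,C|t-3|^{P/2}\}$ and $|\gamma^{(2)}(t,s)|\le\min\{1/4,C|t-3|^P\}$.

For (G2), note that the two end values of $g$ on a gap are either both negative or equal.

The bands $\{|x^{(2)}-h_j|\le4a_j\}$ are disjoint. Choose a smooth function $\beta:\mathbb R\to[0,1]$ supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. For $M\ge0$ define, on $X_M=\{|x^{(1)}|\le5\Lambda^{-M}\}$,
$$D_M(x)=\sum_{j:\ m_j\le M}\beta\Big(\frac{x^{(2)}-h_j}{a_j}\Big)\gamma_j^{-1}(x).$$
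By (2) and $|\alpha_j|\ge T_j$,
$$|D_M|\le4,\qquad|\partial D_M/\partial x^{(1)}|\le|x^{(2)}|^{-1/2}.\tag{3}$$
Choose also a smooth function $\chi:\mathbb R\to[0,1]$ supported in $(0.2,1)$ and equal to $1$ on $[0.4,0.6]$.

The condition $m_j\le M$ forces $|j|\le C\Lambda^{2M/P}$. The derivatives of $\varphi^{-M}$ on $\varphi^M([-2,2])$, up to order $r$, grow at most exponentially in $M$. So there is $A\ge100\Lambda$, depending only on $r$, such that $\gamma$ is $A$-Lipschitz on $\mathbb R\times[-3,3]$ and, for all $M\ge0$:

- $\varphi^{-M}$ is $A^M$-Lipschitz on $\varphi^M([-2,2])$, and $D_M$ is $A^{M+1}$-Lipschitz on $X_M$;
- $a_j,\,w_j,\,|\alpha_j|\ge2A^{-(M+1)}$ whenever $m_j\le M$;
- the function $\chi(10^Mv)D_M(L^{-M}z)$ of $(z,v)=(t,s,v)$, extended by zero where $s\notin\varphi^M([-2,2])$, has $C^r$ norm at most $A^{M+1}$ on $\{1\le t\le5\}$.

Put $K=A^{10}$ and $N=40P$. Fix $\mu>0$ so small that $\nu=A^2\mu$ satisfies
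$$\nu K^N\le\tfrac12,\qquad\nu^{1+\frac1{2P}}\le\frac{\mu}{2K}.\tag{4}$$
Then
$$G(z,v)=\sum_{M\ge0}\mu^{M+1}\chi(10^Mv)\,D_M(L^{-M}z)$$
is a $C^r$ function. Its terms have disjoint supports, so $|G|\le4\mu$. Also $G(z,0)=0$.

Write the points of $\mathbb R^5$ as $(z,v,y)$, with $z=(t,s)$ and $y\in\mathbb R^2$. Let $Q=[-3\Lambda,3\Lambda]\times[-2,2]\times[-1,1]^3$, and consider its subsets
$$Q_0=\{|t|\le\tfrac32\},\quad Q_1=\{2\le t\le4\},\quad Q^*=\{|t|\le1\}\cup\{2.1\le t\le3.9\}.$$
Define
$$f(z,v,y)=\begin{cases}(Lz,\ v/10,\ \mu y)&\text{on }Q_0,\\[2pt] \big(\gamma(z)+y-G(z,v),\ \tfrac12+v/10,\ \mu z\big)&\text{on }Q_1.\end{cases}\tag{5}$$
For $d>5$ we add $d-5$ coordinates in $[-1,1]$ on which $f$ acts by division by $10$. They do not affect the other coordinates, and they are shadowed by the orbit with the same initial value. We omit them from the notation.

**Lemma 2.2.** *There are a smooth convex ball $B\subset\operatorname{int}Q$, containing the images of the maps (5) in its interior, and a $C^r$ diffeomorphism $f$ of $S^d$ with the following properties.*

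1. *$f(B)\subset\operatorname{int}B$, and (5) holds on $B\cap Q_0$ and $B\cap Q_1$.*
2. *$f(B\setminus Q^*)\subset\{|t|\ge7\}$, and $f$ maps each of the two caps $B\cap\{\pm t\ge6\}$ into itself as an affine contraction.*
3. *$f^{-1}$ maps $S^d\setminus\operatorname{int}B$ into the interior of a closed ball disjoint from $B$, on which it is a contraction in a suitable chart.*

*Proof.* We first extend (5) to an embedding of $Q$ into its interior.

On $\{t\le3/2\}$ use the map $(\lambda(t),\varphi_t(s),v/10,\mu y)$. Here $\lambda'>0$, with $\lambda(t)=\Lambda t$ for $|t|\le3/2$ and $\lambda(t)=-2\Lambda+(t+6)/10$ for $t\le-6$. The map $\varphi_t$ is a convex combination of $\varphi(s)$ and $s/10$, equal to the former for $|t|\le3/2$ and to the latter for $t\le-6$. On $\{t\ge6\}$ use the map $(2\Lambda+t/10,\ s/10,\ 4/5+v/20,\ \mu y)$.

These two maps and the map on $Q_1$ are orientation preserving embeddings. For the last one, the image determines $z$, $v$, $y$ in this order, and the Jacobian is $\mu^2/10$. The three images have disjoint ranges of $v$.

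Prolong the three pieces by $1/10$ past the free ends $t=3/2,\,2,\,4,\,6$. On these collars deform $\varphi$ to a linear map and cut $G$ off by a function of $t$. Also replace $\omega=(s,v,y)$ by $\rho(t)\omega$, where $\rho$ goes from $1$ to a small constant $\rho_0>0$. Near each new end the map then has the form $c(t)+\rho_0E\omega$, with $c$ affine and $E$ a constant matrix.

The three images lie in disjoint closed boxes contained in $\{|y|\le5\mu\}$ and independent of $\rho_0$. We can choose the boxes so that each line $c$ leaves its box exactly at the corresponding end. For the middle piece use the coordinate $\mu t$ of the image, and for the other two use the first coordinate.

The complement of the boxes in $\operatorname{int}Q\cap\{t>7\}$ is connected. So the lines $c$ can be continued across the two remaining intervals of $t$ as disjoint smooth embedded arcs in that complement. Since the pieces preserve orientation, the matrices $E$ can be continued along these arcs with $(c',E)$ invertible. For small $\rho_0$, the formula $c(t)+\rho_0E(t)\omega$ completes an embedding $Q\to\operatorname{int}Q$. It satisfies property 2, because $g=15$ on $Q_1\setminus Q^*$.

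Choose $B$ between the image of this embedding and $\operatorname{int}Q$. By the disc theorem [6], an orientation preserving $C^r$ embedding of a closed ball in $S^d$ extends to a $C^r$ diffeomorphism. Let $F$ extend our embedding of $B$.

Identify $B'=S^d\setminus\operatorname{int}B$ with a round ball, and take a smaller concentric ball $B''$ whose interior contains $F^{-1}(B')$. Let $\Phi$ be a diffeomorphism supported in $\operatorname{int}B'$ that is a homothety of very small ratio on $B''$. Then $f=\Phi^{-1}\circ F$ has all three properties. ∎

The points
$$q=(0,0,0,0),\qquad p=(0,1,0,0),$$
written in the coordinates $(t,s,v,y)$, are hyperbolic fixed points with $u(q)=2$ and $u(p)=1$. The segment between them lies in $W^u(q)\cap W^s(p)$. The point $(3,1,0,0)$ belongs to $W^u(p)$, and its image has $z=0$, so it also belongs to $W^s(q)$. Thus $p$ and $q$ form a heterodimensional cycle. It remains to prove shadowing.

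We call $e=y-G(z,v)$ the *error* of a point of $Q_1$. The image of this point has $z$-coordinate $x=\gamma(z)+e$. Suppose that the orbit then spends $M$ iterates in $Q_0$ and comes back to $Q_1$. At the return we have $v\in10^{-M}[0.4,0.6]$, so the new coordinate and the new error are
$$z'=L^Mx,\qquad e'=\mu^{M+1}\big(z-D_M(x)\big).\tag{6}$$

**Lemma 2.3.** *Let $z=(t,s)\in[2,4]\times[-2,2]$ and $x=\gamma(z)+e$, with $x^{(1)}\in\Lambda^{-M}[2,4]$. Let $e'$ be given by (6).*

(a) *If $|e|\le\Lambda^{-M}$, then $t\in I_j$ for some $j$ with $m_j\le M$, and $|t-c_j|\le w_j/2$.*

(b) *If $|e|\le A^{-(M+1)}$, then in addition $|x^{(2)}-h_j|\le\frac52a_j$ and $e'=-\mu^{M+1}H_j^{-1}e$.*

(c) *In all cases $|e'|\le\frac12\nu^{M+1}|e|$.*

*Proof.* In (a) we have $g(t)\in\Lambda^{-M}[1,5]$, so $t$ lies in some $I_j$ by (G2). From $T_j\ge g(t)\ge\Lambda^{-M}$ we get $m_j\le M$, and then $g(t)\le T_j/2$.

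In (b) we have $|e|\le a_j/2$. Hence $x$ is in the stated band, and $D_M(x)=\gamma_j^{-1}(x)=z+H_j^{-1}e$.

This proves (c) when $|e|\le A^{-(M+1)}$. Otherwise $|e'|\le8\mu^{M+1}\le8(A\mu)^{M+1}|e|$. ∎

In the next three lemmas $\varepsilon$ is small and $\delta\le\varepsilon^\Theta$, where $\Theta$ is a large constant. We fix a $\delta$-pseudo orbit $\xi_0,\dots,\xi_n$, with $n\ge1$, such that
$$d(\xi_0,f(B))\le\delta\quad\text{and}\quad\xi_0,\dots,\xi_{n-1}\in Q^*.\tag{7}$$
All its points lie within $\delta$ of $f(B)$. In particular $|y(\xi_0)|\le5\mu$.

Let $n_1<\dots<n_J$ be the times before $n$ at which the pseudo orbit is in $Q_1$. Put $n_0=-1$, $n_{J+1}=n$, and
$$M_i=n_{i+1}-n_i-1,\qquad\tau_i=n_i+1\qquad(0\le i\le J).$$
The *$i$-th passage* consists of the times $n_i+1,\dots,n_{i+1}$. By Lemma 2.1 there is $x_i\in\mathbb R^2$ such that $x_i,Lx_i,\dots,L^{M_i}x_i$ are $C\delta$-close to the $z$-coordinates of the pseudo orbit during this passage. Put
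$$z_0=y(\xi_0)/\mu,\qquad z_{i+1}=(t_{i+1},s_{i+1})=L^{M_i}x_i\quad(i<J).$$
Let $v_i$ be the value at time $n_i$ obtained from $v(\xi_0)$ by applying the exact rules (5) along the itinerary of the pseudo orbit.

To treat the initial passage like the others, put $\Gamma_0=0$ and $\Gamma_i=\gamma$ for $i\ge1$. For $i<J$ put
$$F_i(x)=\mu^{-M_i-1}G(L^{M_i}x,v_{i+1}),\qquad x\in\Lambda^{-M_i}[2,4]\times[-2,2].$$
Then $F_i=D_{M_i}$ for $i\ge1$. Since $|v_1|\le10^{-M_0}$, the function $F_0$ is a multiple, by a constant in $[0,1]$, of $\mu^kD_{M_0+k}\circ L^{-k}$ for some $k\ge0$. Hence every $F_i$ satisfies (3) and is $A^{M_i+1}$-Lipschitz.

Define
$$e_i=x_i-\Gamma_i(z_i),\qquad e_{i+1}^*=\mu^{M_i+1}\big(z_i-F_i(x_i)\big),\qquad\sigma_i=10\nu^{\tau_i}.$$
The point with coordinates $z_{i+1},v_{i+1}$ and error $e^*_{i+1}$ is $C\delta$-close to $\xi_{n_{i+1}}$. Since $f$ is Lipschitz, $|e_{i+1}-e_{i+1}^*|\le C\delta$. Also $|e_1^*|\le9\mu^{\tau_1}$. Lemma 2.3(c) therefore gives
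$$|e_i|\le\sigma_i+C\delta\qquad(1\le i\le J).\tag{8}$$

A pair $(z,e)\in\mathbb R^2\times\mathbb R^2$ *follows passage $i$* if $x=\Gamma_i(z)+e$ satisfies $|L^kx-L^kx_i|\le\varepsilon$ for $0\le k\le M_i$. If $i<J$, its *successor* is then $\big(L^{M_i}x,\ \mu^{M_i+1}(z-F_i(x))\big)$. A pair is *$0$-admissible* if $|z-z_0|\le\varepsilon$. It is *$(i+1)$-admissible* if it is the successor of an $i$-admissible pair that follows passage $i$.

It suffices to find a $J$-admissible pair that follows passage $J$. Indeed, let $(\tilde z,\tilde e)$ be the $0$-admissible pair from which it descends, and consider the orbit of $(\tilde e,v(\xi_0),\mu\tilde z)$. By induction on time, this orbit is $2\varepsilon$-close to the pseudo orbit. So it lies in $B\cap Q_0$ or $B\cap Q_1$ at the required times, and at time $n_i$ its $z$-coordinate and its error form the $i$-th pair.

We verify admissibility backwards. With $M=M_i$, the pair $(z,e)$ whose successor is $(z',e')$ is given by
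$$x=L^{-M}z',\qquad z=F_i(x)+\mu^{-M-1}e',\qquad e=x-\Gamma_i(z).\tag{9}$$
For $z^\circ=(t^\circ,s^\circ)$ write
$$\mathcal B(z^\circ,e^\circ;\ell,R)=\{(t,s,e):|t-t^\circ|\le\ell,\ |s-s^\circ|\le R,\ |e-e^\circ|\le R\}.$$
Such a box is called $i$-admissible if all its elements are. Put
$$\ell_i=\varepsilon^2K^{-\tau_i},\qquad R_i=\varepsilon^2(\mu/K)^{\tau_i}\le\min\{\ell_i,\sigma_i\}.$$
With $\kappa=K^{-(M+1)}=A^{-10(M+1)}$ we have
$$\ell_{i+1}=\kappa\ell_i,\qquad R_{i+1}=\mu^{M+1}\kappa R_i.$$

Let $k_0$ be the least integer with $2^{-k_0}\le\varepsilon^{2N}/200$, so that $k_0=O(\log(1/\varepsilon))$. By (4),
$$10\nu^\tau\le(\varepsilon^2K^{-\tau})^N\quad\text{and}\quad(10\nu^\tau)^{1+\frac1{2P}}\le\varepsilon^2(\mu/K)^\tau\qquad\text{for }\tau\ge k_0.\tag{10}$$
We take $\Theta$ so large that the terms $C\delta$ above are at most $R_i/2$ whenever $\tau_i<k_0$.

The first lemma controls the initial stretch of time, during which the error need not be small.

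**Lemma 2.4.** *If $\tau_i<k_0$, then $\mathcal B(z_i,e_i;\ell_i/2,R_i/2)$ is $i$-admissible. If moreover $i<J$, then $\mathcal B(z_{i+1},e_{i+1}^*;\ell_{i+1},R_{i+1})$ is $(i+1)$-admissible and $|e^*_{i+1}|\le\sigma_{i+1}$.*

*Proof.* The first assertion is clear for $i=0$. For larger $i$ it follows from the second assertion for $i-1$, because $|e_i-e_i^*|\le R_i/2$. So we assume the first and prove the second.

The bound on $e^*_{i+1}$ was noted above for $i=0$. For $i\ge1$ it follows from $|e_i|\le2\sigma_i$ and Lemma 2.3(c).

Let $M=M_i$, take $(z',e')$ in the second box, and define $x,z,e$ by (9). Then $|L^kx-L^kx_i|\le A^M\ell_{i+1}\le\varepsilon$ for $0\le k\le M$. We must show that $(z,e)$ lies in the first box. Put $\eta=\mu^{-M-1}(e'-e_{i+1}^*)$, so that $|\eta|\le\kappa R_i$.

Suppose first that $i\ge1$ and $|e_i|\le A^{-(M+1)}$. Let $j$ be given by Lemma 2.3. Since $|x-x_i|\le a_j/2$, we have $F_i=\gamma_j^{-1}$ at both $x$ and $x_i$. Hence $z-z_i=H_j^{-1}(x-x_i)+\eta$, and
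$$|t-t_i|\le A^{M+1}\kappa\ell_i+\kappa R_i\le\tfrac12\min\{\ell_i,w_j\},\qquad|s-s_i|\le A^{2M+1}R_{i+1}+\kappa R_i\le\tfrac12R_i.$$
In particular $t\in I_j$. So $e-e_i=-H_j\eta$, which has norm at most $R_i/2$.

In the remaining case we have $R_i\ge\varepsilon^2A^{-4(M+1)}$. This is obvious for $i=0$. For $i\ge1$ it follows from $A^{-(M+1)}<|e_i|\le20\nu^{\tau_i}$ and $\mu/K\ge\nu^2$. Hence $\ell_{i+1}\le A^{-6(M+1)}R_i$. The Lipschitz bounds applied to (9) now give, successively,
$$|x-x_i|\le A^{-5(M+1)}R_i,\qquad|z-z_i|\le2A^{-4(M+1)}R_i,\qquad|e-e_i|\le3A^{-3(M+1)}R_i.$$
This proves the lemma. ∎

From now on we keep the width of the boxes in $t$ equal to a fixed number $\ell\le\varepsilon^2$. We say that a number $b$ is an *acceptable height* for passage $i$ if
$$|\varphi^k(b)-\varphi^k(x_i^{(2)})|\le\ell\qquad(0\le k\le M_i).$$
Suppose that $b$ is acceptable and $i<J$, and write $M=M_i$. If $|t'-t_{i+1}|\le\ell$ and $|s'-\varphi^M(b)|\le R_{i+1}$, then $x=L^{-M}(t',s')$ is defined and
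$$|x^{(1)}-x_i^{(1)}|\le\ell\Lambda^{-M},\qquad|x^{(2)}-b|\le A^MR_{i+1}.\tag{11}$$
Moreover, the $L$-orbits of $x$ and $x_i$ are $\varepsilon$-close up to time $M$.

The next lemma says that during a very long passage any small ball of admissible pairs suffices to reach a box of full width.

**Lemma 2.5.** *Let $i<J$, $M=M_i$ and $R=R_i$, and suppose that $\Lambda^{-M}\le\min\{R,\ell^{2P}\}^4$. Let $\mathcal B(z^\circ,e^\circ;R/2,R/2)$ be $i$-admissible. Let $b$ be an acceptable height such that*
$$|b|\ge\ell^{3P}2^{-M},\qquad|\Gamma_i(z^\circ)+e^\circ-(0,b)|\le R/10.$$
*Then $\mathcal B((t_{i+1},\varphi^M(b)),\bar e;\ell,R_{i+1})$ is $(i+1)$-admissible for some $\bar e$ with $|\bar e|\le\sigma_{i+1}$.*

*Proof.* Put $\bar x=(x_i^{(1)},b)$ and $\bar e=\mu^{M+1}(z^\circ-F_i(\bar x))$. Then $|\bar e|\le10\mu^{M+1}$. This is at most $\sigma_{i+1}=\sigma_i(A^2\mu)^{M+1}$, because $\sigma_i\ge R\ge\Lambda^{-M/4}$.

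Take $(z',e')$ in the stated box and define $x,z,e$ by (9). By (3) and (11),
$$|F_i(x)-F_i(\bar x)|\le|b|^{-1/2}\Lambda^{-M}+A^{2M+1}R_{i+1}.$$
The first term is at most $\ell^{-3P/2}2^{M/2}\Lambda^{-M}\le\Lambda^{-M/2}\le R^2$. Hence $|z-z^\circ|\le R^2+2A^{-8}R$, and
$$|e-e^\circ|\le R/10+4\Lambda^{-M}+A^MR_{i+1}+A|z-z^\circ|\le R/2.$$
So $(z,e)$ is $i$-admissible, and it follows passage $i$. ∎

Assume now that $\delta\le\ell^{N+1}$. We call an index $1\le i\le J$ *$\ell$-good* if $\tau_i\ge k_0$, $\sigma_i\le\ell^N$, and there are $\bar s,\bar e$ such that
$$|\bar s-s_i|\le\ell,\qquad|\bar e|\le\sigma_i,\qquad\mathcal B((t_i,\bar s),\bar e;\ell,R_i)\text{ is $i$-admissible}.$$

**Lemma 2.6.** *Let $i$ be $\ell$-good. If $i<J$, then $i+1$ is $\ell$-good. If $i=J$, then some $J$-admissible pair follows passage $J$.*

*Proof.* Write $M=M_i$, $R=R_i$ and $\sigma=\sigma_i$. By (8) and (10),
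$$|e_i|\le2\ell^N,\qquad\sigma^{1+\frac1{2P}}\le R\le\sigma\le\ell^N.$$
We always have $|x_i^{(1)}|\le2\Lambda^{1-M}$, and $x_i^{(1)}\in\Lambda^{-M}[2,4]$ if $i<J$.

Suppose first that $i=J$ and $\Lambda^{-M}\ge\ell^{2P}$. The two coordinates of $\gamma(t_i,\bar s)+\bar e$ differ from those of $x_i$ by at most $3\ell^N$ and $2\ell$, respectively. Since $\Lambda^M\le\ell^{-2P}$ and $2^M\le\ell^{-1/20}$, the pair $((t_i,\bar s),\bar e)$ follows the passage. So from now on we assume that $i<J$ or $\Lambda^{-M}<\ell^{2P}$.

When $|t_i-3|<\ell^2$, we shall replace $t_i$ by a point of a suitable interval $I_j$. We prepare for this first. By (G3) and our assumption, in this situation
$$\Lambda^{-M}\le C\ell^P,\qquad|x_i^{(2)}|\le C\ell^{2P}.$$
Put $\hat b=x_i^{(2)}$ if $|x_i^{(2)}|\ge\ell^{3P/2}2^{-M}$, and $\hat b=\ell^{3P/2}2^{-M}$ otherwise. Then
$$\ell^{3P/2}2^{-M}\le|\hat b|\le\ell^{3P/2},$$
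and the $\varphi$-orbits of $\hat b$ and $x_i^{(2)}$ are $2\ell^{3P/2}$-close up to time $M$. By (1),
$$|b-\hat b|\le C|\hat b|^{1+1/P}\ \Longrightarrow\ b\text{ is acceptable and }|b|\ge\ell^{3P}2^{-M}.\tag{12}$$
Next, for every $\eta$ with $0<|\eta|\le2\ell^{3P/2}$ there is $j$ with
$$|\eta|\le|h_j|\le2|\eta|,\qquad|h_j-\eta|\le C|\eta|^{1+1/P}.\tag{13}$$
For this $j$ we have $|j|\ge C^{-1}\ell^{-3/2}$, so $I_j$ lies within $\ell/2$ of $t_i$.

We now distinguish two cases.

*Case 1: $|t_i-3|\ge\ell^2$ or $\Lambda^{-M}>R^4$.* Let $Y$ be the interval of radius $\ell\Lambda^{-M}$ about $x_i^{(1)}$.

**Claim.** *There is $j$ such that $m_j\le M$, $\sigma\le a_j/4$, and the height $b=h_j+a_j\bar s+\bar e^{(2)}$ is acceptable. Moreover, for every $\eta\in Y$, the number $t(\eta)=c_j+(\eta-\bar e^{(1)})/\alpha_j$ satisfies $|t(\eta)-c_j|\le0.6\,w_j$ and $|t(\eta)-t_i|\le\ell/2$.*

Suppose that $|t_i-3|\ge\ell^2$. If $\Lambda^{-M}\ge\ell^{2P}$, then $i<J$, and Lemma 2.3(a) gives $t_i\in I_j$ with $m_j\le M$. Otherwise $|g(t_i)|\le C\ell^{2P}$, so (G2) gives $t_i\in I_j$, and then $T_j\ge10\ell^P\ge10\Lambda^{1-M}$. In both situations $m_j\le M$ and $Y\subset[-T_j/2,T_j/2]$.

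Since $|j|\le\ell^{-2}$, we have $a_j\ge\ell^{N/2}$. This gives $\sigma\le a_j/4$ and
$$|b-x_i^{(2)}|\le a_j\ell+3\ell^N\le\ell|x_i^{(2)}|/2.$$
So $b$ is acceptable by (1). As $\sigma\le a_j\le T_j/10$, we get $|t(\eta)-c_j|\le0.6\,w_j$. Finally,
$$|t(\eta)-t_i|\le(\ell\Lambda^{-M}+3\ell^N)/|\alpha_j|\le\ell/2.$$

Suppose instead that $|t_i-3|<\ell^2$ and $\Lambda^{-M}>R^4$. Choose $j$ by (13) for the number $\hat b$. Then $T_j\ge10\ell^{3P/4}2^{-M/2}$, whereas
$$\Lambda^{-M}2^{M/2}\le\Lambda^{-9M/10}\le C\ell^{9P/10}.$$
Hence $T_j\ge10\Lambda^{1-M}$, so again $m_j\le M$ and $Y\subset[-T_j/2,T_j/2]$.

From $\Lambda^{-M}>\sigma^8$ we get $2^{-M}\ge\sigma^{1/40}$. Also $\ell^{3P/2}\ge\sigma^{3/80}$. Thus $\sigma\le|\hat b|^{16}\le a_j/4$. Now $b$ is acceptable by (12), and $|t(\eta)-c_j|\le0.6\,w_j$ as before. Since $I_j$ lies within $\ell/2$ of $t_i$, the Claim is proved.

For $\eta\in Y$ the pair $((t(\eta),\bar s),\bar e)$ is $i$-admissible, and $\gamma(t(\eta),\bar s)+\bar e=(\eta,b)$. Taking $\eta=x_i^{(1)}$ settles the case $i=J$.

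Let $i<J$, and put $\bar e'=-\mu^{M+1}H_j^{-1}\bar e$, so that $|\bar e'|\le\sigma_{i+1}$. Take
$$(z',e')\in\mathcal B((t_{i+1},\varphi^M(b)),\bar e';\ell,R_{i+1})$$
and define $x,z,e$ by (9). By (11), $x^{(1)}\in Y$ and $|x^{(2)}-h_j|\le3a_j$. So $F_i(x)=\gamma_j^{-1}(x)$, and
$$z=\big(t(x^{(1)}),\bar s\big)+\big(0,(x^{(2)}-b)/a_j\big)+\mu^{-M-1}(e'-\bar e').$$
The last two terms together have norm at most $2A^{-8(M+1)}R\le\min\{R,\,0.4\,w_j\}$. Hence $t\in I_j$, $|t-t_i|\le\ell$ and $|s-\bar s|\le R$. It follows that
$$e-\bar e=-H_j\,\mu^{-M-1}(e'-\bar e'),$$
which has norm at most $R$. Thus $(z,e)$ is $i$-admissible and follows the passage, and $i+1$ is $\ell$-good.

*Case 2: $|t_i-3|<\ell^2$ and $\Lambda^{-M}\le R^4$.* Here the error may be much larger than the accuracy that the passage requires. We choose $j$ so as to cancel it.

Apply (13) to $\hat b-\bar e^{(2)}$ if this number has modulus at least $\sigma^{1+1/P}$, and to $\sigma^{1+1/P}$ otherwise. By (2), $T_j\ge\sigma$. So there is $t^\circ\in I_j$ with $g(t^\circ)=-\bar e^{(1)}$. Put $z^\circ=(t^\circ,\bar s)$. Then $\gamma(z^\circ)+\bar e=(0,b^\circ)$, where
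$$|b^\circ-\hat b|\le C|\hat b|^{1+1/P}+C\sigma^{1+1/P}.$$
The last term is at most $C\sigma^{1/(2P)}R\le R/10$. So there is $b$ with $|b-b^\circ|\le R/10$ that satisfies the hypothesis of (12).

The box $\mathcal B(z^\circ,\bar e;R/2,R/2)$ is $i$-admissible, since $|t^\circ-t_i|\le\ell/2$. If $i=J$, it contains the pair $\big(z^\circ,(x_i^{(1)},b)-\gamma(z^\circ)\big)$, which follows the passage. If $i<J$, Lemma 2.5 shows that $i+1$ is $\ell$-good. ∎

**Proposition 2.7.** *There is $\Theta>1$ such that, for all small $\varepsilon$ and all $\delta\le\varepsilon^\Theta$, every finite $\delta$-pseudo orbit satisfying (7) is $2\varepsilon$-shadowed.*

*Proof.* Let $i\le J$ be the largest index with $\tau_i<k_0$. If $i=J$, then $(z_J,e_J)$ is $J$-admissible by Lemma 2.4, and it follows the last passage. So assume $i<J$. Put
$$M=M_i,\qquad\ell_*=\varepsilon^2K^{-k_0},\qquad R_*=\varepsilon^2(\mu/K)^{k_0}\le R_i.$$

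If $2^{-M}>\min\{R_*,\ell_*^{2P}\}^4$, then $\tau_{i+1}=O(\log(1/\varepsilon))$. By Lemma 2.4 and (10), the index $i+1$ is $\ell$-good for $\ell=\ell_{i+1}$.

Otherwise take $\ell=\ell_*$ and $(z^\circ,e^\circ)=(z_i,e_i)$. Let $b=x_i^{(2)}$ if $|x_i^{(2)}|\ge\ell^{3P}2^{-M}$, and $b=\ell^{3P}2^{-M}$ if not. The hypotheses of Lemma 2.5 hold, the admissibility being given by Lemma 2.4. Together with (10), this shows again that $i+1$ is $\ell$-good.

In both cases $\ell\ge\varepsilon^C$, so the requirement $\delta\le\ell^{N+1}$ is met for a fixed large $\Theta$. Repeated application of Lemma 2.6 produces a $J$-admissible pair that follows passage $J$. ∎

**Proof of Theorem A.** We have already found the cycle. Consider a finite $\delta$-pseudo orbit in $S^d$, and put $\varepsilon=\delta^{1/\Theta}$. If none of its points, except possibly the last, lies in $B$, it is $C\delta$-shadowed by the backward orbit of its last point, by Lemma 2.2(3).

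Otherwise consider the segment that begins one step after the first visit to $B$ and ends at the first point outside $Q^*$, or at the end of the sequence. This segment is a single point or satisfies (7). So it is $2\varepsilon$-shadowed by an orbit.

One step after the segment, the pseudo orbit and this orbit are in the same cap, where $f$ is a contraction. Three steps before the segment, both are in the ball on which $f^{-1}$ is a contraction. Hence the same orbit $C\varepsilon$-shadows the whole sequence.

The constant does not depend on the length of the sequence. By compactness, infinite $\delta$-pseudo orbits are $C\delta^{1/\Theta}$-shadowed as well. ∎

## 3. The Proof of Theorem B

Let $\mathcal C$ be the set of points whose full orbit lies in $B\cap Q^*$. It is compact and lies in the interior of $B\cap Q^*$, so it is locally maximal. By Lemma 2.2, the chain recurrent set is contained in the union of $\mathcal C$, a source and two sinks, and these three fixed points are separate chain classes.

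The only fixed points in $Q_0$ are $q$ and $p_\pm=(0,\pm1,0,0)$. The point $p_-$ forms a cycle with $q$, just as $p_+=p$ does. So these three points lie in one chain class.

**Lemma 3.1.** *An orbit in $\mathcal C$ has error zero at each of its visits to $Q_1$.*

*Proof.* If there are infinitely many earlier visits, this follows from Lemma 2.3(c). Otherwise the orbit lies in $Q_0$ at all times before its first visit. Then $v=0$ and $y=0$ at that visit, so the error is zero. It remains zero by Lemma 2.3(c). ∎

By Lemma 2.3, consecutive visits of an orbit in $\mathcal C$ are therefore related by
$$t'=\Lambda^M\alpha_j(t-c_j),\qquad s'=\varphi^M(h_j+a_js),\qquad m_j\le M.\tag{14}$$
The first formula maps a subinterval of $I_j$ onto $[2,4]$, expanding by a factor of at least $1000$. Every point of $B\cap Q_1$ with error zero and with $t$ in this subinterval returns according to (14), again with error zero. By (1), the second formula contracts distances by a factor of at most $1/2$.

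**Lemma 3.2.** *Every point of $\mathcal C$ is in the chain class of $q$.*

*Proof.* An orbit in $\mathcal C$ with finitely many future visits to $Q_1$ converges forward to $q$ or $p_\pm$. Suppose that there are infinitely many, and let $\zeta$ be the point of the orbit at one of them. Change the coordinate $t$ of $\zeta$ by at most $2\cdot1000^{-k}$, keeping $s$, $v$ and the error fixed. We can arrange that the new point makes the same $k$ returns and then has $t=3$. Its next iterate has $z=0$, so it lies in $W^s(q)$. Thus $\zeta\in\overline{W^s(q)}$.

An orbit in $\mathcal C$ with finitely many past visits converges backward to $q$ or $p_\pm$. Suppose that there are infinitely many, and let $\zeta$ be the point at one of them. Let $t$ be the first coordinate at the $k$-th earlier visit. The point $(t,1,0,0)\in W^u(p)$ has error zero and makes the same $k$ returns. After them it has the same first coordinate as $\zeta$, and its coordinates $s,v$ differ from those of $\zeta$ by $O(2^{-k})$. Since $y=G(z,v)$ at both points, $\zeta\in\overline{W^u(p)}$.

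In every case the orbit is joined to $q$, in both directions, by pseudo orbits with arbitrarily small jumps. ∎

**Proof of Theorem B.** By Lemma 3.2, $\mathcal C$ is a chain class. An orbit that shadows a pseudo orbit in $\mathcal C$ closely enough stays in $B\cap Q^*$, and hence lies in $\mathcal C$. So $f|_{\mathcal C}$ has the shadowing property.

Any two points of a chain class are joined by arbitrarily fine pseudo orbits inside that class. Shadowing them in $\mathcal C$ gives an orbit from any nonempty relatively open subset of $\mathcal C$ to any other. Hence $f|_{\mathcal C}$ is topologically transitive. ∎

## 4. The Proof of Theorem C

Let $f$ be given by Theorem A on $S^5$. A pseudo orbit of the $k$-fold product $f\times\dots\times f$ can be shadowed in each factor separately, so the product has the Hölder shadowing property. The fixed points $(p,\dots,p)$ and $(q,\dots,q)$ have unstable dimensions $k$ and $2k$. Their invariant manifolds are products of those of $p$ and $q$, so they form a cycle of coindex $k$.

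For the second assertion, take a $C^{r+1}$ diffeomorphism of $S^{d-1}$ given by Theorem A. Its suspension is generated by a nonsingular $C^r$ vector field on a closed $d$-manifold. By a theorem of Thomas [10], the suspension of a homeomorphism of a compact metric space has the pseudo orbit tracing property if and only if the homeomorphism does. The points $p$ and $q$ give two hyperbolic periodic orbits with different unstable dimensions, and the two heteroclinic connections suspend to a cycle between them. ∎
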